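\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eu}{\mathbf e}
\newcommand{\T}{\mathsf T}
\newcommand{\bC}{\widehat{\C}^2}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Instanton counting on iterated blowups]
{Instanton counting on iterated blowups.\\
The partition function on rational lines}
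\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the blowup equation on every line $\ve_1/\ve_2=-p/p'$.
There the Fourier transform of Nekrasov's $\mathrm{SU}(r)$ partition
function factors through two linear differential systems, of ranks
$p^{r-1}$ and $(p')^{r-1}$, whose coefficients are rational functions of
a solution of the nonautonomous periodic Toda equations. When
$\ve_1/\ve_2$ is negative and irrational, it satisfies no algebraic
differential equation. The factorization extends to all asymptotically
free or conformal special unitary quiver gauge theories.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\cZ(\ve_1,\ve_2,a;\q)$ be Nekrasov's partition function \cite{N1}
of pure $\mathrm{SU}(r)$ gauge theory. It is the generating function of
the equivariant volumes of the moduli spaces $M(r,n)$ of framed sheaves
on the plane, multiplied by a perturbative factor. Following
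Nekrasov--Okounkov \cite{NO}, we sum over the root lattice $Q$ to form
the {\it dual partition function\/}
\[
  Z^D=\sum_{k\in Q}e^{-(\eta,k)/\ve_2}\,
  \cZ(\ve_1,\ve_2,a+\ve_1k;\q).
\]
We assume $\ve_1>0>\ve_2$ and ask when $Z^D$ is governed by a finite
system of algebraic differential equations in $\q$.

Here is what has been known. In the limit $\ve_1,\ve_2\to0$ the
partition function is governed by the periods of the Seiberg--Witten
curve. This is Nekrasov's conjecture, proved in \cite{NY1,NO}. On the
line $\ve_1+\ve_2=0$ there is an exact statement: for $r=2$ the dual
partition functions, with or without matter, are Painlev\'e tau
functions. This formula was found by Gamayun--Iorgov--Lisovyy
\cite{GIL} and proved in \cite{ILT,BS1,GL}. In higher rank the Toda
equations appear instead (see \cite{BGM,GGH}). Bershtein--Shchechkin
\cite{BS2} asked for the analog on other lines. They treated $r=2$,
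$\ve_1/\ve_2=-1/2$, which corresponds to the Virasoro central charge
$c=-2$. The lines $\ve_1/\ve_2=-1/k$ for $r=2$, and $c=-2$ in
particular, have recently been studied through a Riemann--Hilbert
problem by Bershtein--Grigorev--Shchechkin \cite{BGS}.

We answer the question for every rank and every negative slope. Put
$\partial=\q\,\partial/\partial\q$. The theory with
$(\ve_1,\ve_2)=(1,-1)$ gives a solution, depending on $(a,\eta)$, of the
nonautonomous periodic Toda equations
\begin{equation}\label{eq:Toda}
\begin{gathered}
  \partial v_d=w_{d+1}-w_d,\qquad \partial w_d=w_d(v_d-v_{d-1}),\\
  v_{d+r}=v_d+1,\qquad w_{d+r}=w_d\qquad(d\in\Z).
\end{gathered}
\end{equation}
Let $K=\C(v_1,\dots,v_r,w_1,\dots,w_r)$. This field contains $\q$. The
parameters $a$ and $\eta$ are not adjoined to it.

\begin{Main}
Let $r\ge2$, and let $p,p'$ be coprime positive integers.

\textup{(1)} For $(\ve_1,\ve_2)=(p,-p')$, the function $Z^D$ satisfies a
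linear differential equation of order $(pp')^{r-1}$ over $K$, and none
of lower order. A basis of solutions is formed by the entries of a
$p^{r-1}\times(p')^{r-1}$ matrix $\T^{p,p'}$ of Fourier series of $\cZ$.

\textup{(2)} To each rational number $\xi\in[0,1]$ with denominator $p$
one can attach a linear system of rank $p^{r-1}$ over $K$, with a
fundamental solution $\Psi_\xi$, such that
\[
  \T^{p,p'}=\Psi_\xi\,R\,\Psi_{\xi'}^{-1},\qquad
  \text{$R$ a matrix over $K$},
\]
whenever $\xi<\xi'$ are Farey neighbors with denominators $p,p'$.

\textup{(3)} If $\ve_1/\ve_2$ is irrational, $Z^D$ satisfies no
algebraic differential equation.
\end{Main}

Thus $Z^D$ is differentially algebraic if and only if $\ve_1/\ve_2$ is
rational. For $r=2$ the rational lines correspond to
$c=1-6(p-p')^2/pp'$. At $c=1/2$, for example, one needs a Painlev\'e~III
transcendent and two linear systems of ranks $3$ and $4$.

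In \cite{NY1} the blowup equation serves as a recursion in the instanton
number. We use it as a recursion in the slope. Its Fourier transform is
the matrix identity
\[
  \T^{p,p'}=\T^{p,p+p'}\,\T^{p+p',p'},
\]
of which the case $r=2$, $p=p'=1$ is the starting point of \cite{BS2}.
By itself this identity has too few entries to determine the two
factors. But the general blowup formula of Nakajima--Yoshioka \cite{NY3}
allows arbitrary tautological classes to be inserted in both factors,
and then the product becomes a perfect pairing between two vector spaces
over $K$. This forces both spaces to be finite dimensional. Every pair
$(p,p')$ is reached from $(1,1)$ by successive blowups. The shape of the
answer is suggested by Mukai's semi-homogeneous bundles \cite{Mu}: on a
Jacobian of dimension $r-1$, the simple ones of slope $\xi\Theta$ have
rank $p^{r-1}$. We do not use this analogy.

In \S\ref{sec:def} we fix the definitions, and in \S\ref{sec:blowup} we
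put the blowup formula into matrix form. The induction starts in
\S\ref{sec:selfdual} and is carried out in \S\ref{sec:rational}. As an
example, \S\ref{sec:rank2} derives the equation for $c=-7$. Part (3) is
proved in \S\ref{sec:irrational}. In \S\ref{sec:quiver} we prove the
factorization for quiver gauge theories, with $K$ replaced by the field
of self-dual correlation functions. We do not identify that field for a
general quiver, and we do not treat positive slopes.

\section{Partition functions}\label{sec:def}

Let $\h=\{a\in\C^r\mid\sum a_\alpha=0\}$ and $Q=\h\cap\Z^r$, with the
standard form $(\ ,\ )$. A {\it character\/} is a finite sum
$\chi=\sum n_we^w$, where $n_w\in\Z$ and the weights $w$ are real affine
functions of $a$. We write $\chi^*=\sum n_we^{-w}$. For an $r$-tuple $Y$
of Young diagrams put $t_i=e^{\ve_i}$ and
\begin{gather*}
  P=(1-t_1^{-1})(1-t_2^{-1}),\qquad W=\sum_\alpha e^{a_\alpha},\\
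  E_Y=W-P\sum_\alpha\sum_{(i,j)\in Y_\alpha}
  e^{a_\alpha}t_1^{1-i}t_2^{1-j}.
\end{gather*}
The character $E_Y$ is the fiber at the origin of the universal sheaf,
at the fixed point $Y\in M(r,|Y|)$. By \cite[Theorem~2.11]{NY1} and its
proof, the tangent space at this point is
\begin{equation}\label{eq:tangent}
  T_Y=(WW^*-E_YE_Y^*)/P,
\end{equation}
and it has no zero weight when $\ve_1>0>\ve_2$.

For a polynomial $\phi(x)$ put $O_\phi(\chi)=\sum n_w\phi(w)$, and let
$o_k=O_{x^k}$. We call the elements of $\cO=\C[o_0,o_1,\dots]$
{\it insertions}. We have $o_0(E_Y)=r$, $o_1(E_Y)=\sum a_\alpha$ and
$o_2(E_Y)=(a,a)-2\ve_1\ve_2|Y|$. The Euler class of a character is
$\eu(\chi)=\prod_{w\ne0}w^{n_w}$. We set
\[
  Z[f]=\sum_Y\q^{|Y|}\frac{f(E_Y)}{\eu(T_Y)}\qquad(f\in\cO).
\]
Here and below, brackets are extended linearly in $\q$.

To define the perturbative factor we extend $\eu$. Let $x$ be a nonzero
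linear form in $a$, and let $\chi$ be a character with constant weights
divided by a product of factors $1-e^d$ with $d\in\R\setminus\{0\}$.
Expand $\chi=\sum n_je^j$ with exponents bounded below, and put
\[
  \eu(e^x\chi)=\exp\Bigl(-\frac{d}{dz}\Big|_{z=0}
  \sum_jn_j(x+j)^{-z}\Bigr),
\]
using analytic continuation in $z$. This is a ratio of products of
Barnes' multiple gamma functions, hence a nonzero meromorphic function.
In this way $\eu$ is defined on finite sums of characters and such
fractions. It takes sums to products and commutes with translations of
$a$. Let $\gamma(a)=\eu((WW^*-r)/P)$. For $\nu\in\R^r$, let $\cZ_\nu[f]$
be the result of replacing $a$ by $a+\nu$ in
$\q^{-(a,a)/2\ve_1\ve_2}\gamma(a)Z[f]$. By \eqref{eq:tangent},
\begin{equation}\label{eq:full}
  \cZ_\nu[f]=\sum_Y\q^{-o_2(E)/2\ve_1\ve_2}\,
  \eu\Bigl(\frac{EE^*-r}{P}\Bigr)f(E),\qquad E=E_Y(a+\nu).
\end{equation}
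The function $\cZ$ of the introduction is $\cZ_0[1]$. A common positive
rescaling of $\ve_1,\ve_2,a$ only rescales $\q$ and multiplies $\cZ$ by
a constant. So on a rational line we may take $(\ve_1,\ve_2)=(p,-p')$.

Let $\MM$ be the field of meromorphic functions of
$(a,\eta)\in\h\times\h$. Let $\cR$ be the ring of formal sums
$\sum c_\lambda\q^\lambda$, with $c_\lambda\in\MM$ and with real
polynomials $\lambda$ in $a$ as exponents, subject to the following
condition: for every real $a$ and every $C$, only finitely many terms
have $\lambda(a)\le C$. It has the derivation
$\partial(c\,\q^\lambda)=\lambda c\,\q^\lambda$.

\begin{Lemma}\label{lem:const}
The ring $\cR$ is a domain. The field of constants of its quotient
field $F$ is $\MM$.
\end{Lemma}

\begin{proof}
Given nonzero $f,g\in\cR$, choose a real $a$ which separates the
elements of the countable group generated by their exponents. Leading
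terms are then defined and multiplicative, so $fg\ne0$. If
$g\,\partial f=f\,\partial g$, the leading exponents of $f$ and $g$
agree. Choose $c\in\MM$ such that the leading terms cancel in $f-cg$.
This series satisfies the same equation as $f$, so it is zero.
\end{proof}

Let $p,p'$ be coprime positive integers, and let
$(\ve_1,\ve_2)=(p,-p')$. We define a matrix $\T^{p,p'}[f]$ over $\cR$,
with rows indexed by $i\in Q/pQ$ and columns by $j\in Q/p'Q$, by
\begin{equation}\label{eq:T}
  \T^{p,p'}_{ij}[f]=
  \sum_{\substack{\nu\equiv i\bmod pQ\\ \nu\equiv j\bmod p'Q}}
  e^{(\eta,\nu)/pp'}\,\cZ_\nu[f].
\end{equation}
We omit $[f]$ when $f=1$. Note that
\begin{equation}\label{eq:derT}
  Z^D=\sum_j\T^{p,p'}_{0j},\qquad
  \partial\,\T^{p,p'}[f]=\frac1{2pp'}\,\T^{p,p'}[o_2f].
\end{equation}

\begin{Lemma}\label{lem:span}
Let $N=(pp')^{r-1}$. The $N$ entries of $\T^{p,p'}$ are linearly
independent over $\MM$. The matrices $\partial^l\T^{p,p'}$,
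$0\le l<N$, form an $F$-basis of the space of all matrices of this size.
\end{Lemma}

\begin{proof}
An exponent $(a+\nu,a+\nu)/2pp'+n$ determines $\nu$, and
$\cZ_\nu[1]\ne0$. So the entries are nonzero and have disjoint sets of
exponents. By Lemma~\ref{lem:const} their Wronskian is nonzero.
\end{proof}

\begin{Remark}
Our arguments are formal, but the series \eqref{eq:T} converge to entire
functions of $(\eta,\log\q)$ if $a_\alpha-a_\beta\notin\Z$ for
$\alpha\ne\beta$. Indeed, the nonconstant weights of $T_Y$ are then
bounded away from $0$ uniformly in $\nu$, and the constant weights are
controlled by the rank one formula \cite[(4.7)]{NY1}. Moreover, for
$G(x)=\eu((e^x+e^{-x})/P)$ the ratio $G(x)^2/G(x+pp')G(x-pp')$ is a
polynomial of degree $2pp'$. Hence $\gamma(a+\nu)$ decays faster than
any Gaussian in $\nu$.
\end{Remark}

\section{Blowup formula}\label{sec:blowup}

Let $\bC$ be the blowup of $\C^2$ at the origin, $C$ the exceptional
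curve, and $p_1,p_2\in C$ the two fixed points. Let $\cE$ be the
universal sheaf for the framed moduli space $\widehat M(r,0,n)$ of
\cite[\S3]{NY1}. For $k\ge2$ put
\[
  \bar o_k=\ve_1\ve_2\,k!\ch_k(\cE)/[\bC],\qquad
  o^C_k=k!\ch_k(\cE)/[C],
\]
where the first slant product is defined by localization. For a
polynomial $\Phi$ in these classes let
$\widehat Z[\Phi]=\sum_n\q^n\int_{\widehat M(r,0,n)}\Phi$. We quote the
following result, in which $\ve_1,\ve_2$ are indeterminates. It is
\cite[Theorem~2.6]{NY3}, applied to the multiplicative class of
\cite[\S1.4]{NY3}.

\begin{Theorem}[Nakajima--Yoshioka]\label{thm:NY}
There is a formal power series $\Omega$ in $\q$ and variables
$s_k,s'_k$, with coefficients in $\C[\ve_1,\ve_2,o_2,\dots,o_r]$, such
that
\[
  \widehat Z\Bigl[\exp\sum_{k\ge2}
  \Bigl(\frac{s_k\bar o_k}{\ve_1\ve_2}+s'_ko^C_k\Bigr)\Bigr]
  =Z\Bigl[\Omega\,\exp\sum_{k\ge2}\frac{s_ko_k}{\ve_1\ve_2}\Bigr].
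\]
\end{Theorem}

\begin{Proposition}\label{prop:matrix}
Let $p''=p+p'$. For any $f,g\in\cO$ there is an element
$f*g\in\cO[\q]$ such that
\[
  \T^{p,p''}[f]\;\T^{p'',p'}[g]=\T^{p,p'}[f*g].
\]
\end{Proposition}

\begin{proof}
A fixed point of $\widehat M(r,0,n)$ is a triple $(k,Y^1,Y^2)$ with
$k\in Q$ and $(k,k)/2+|Y^1|+|Y^2|=n$. The fiber of $\cE$ at $p_l$ is
$E_l=E_{Y^l}(a+\ve_lk)$, formed with the parameters
$(\ve_1,\ve_2-\ve_1)$ for $l=1$ and $(\ve_1-\ve_2,\ve_2)$ for $l=2$. Let
$P_l$ denote $P$ for these parameters.

The class $[C]$ restricts to $\ve_l$ at $p_l$, so
$[p_l]=\ve_1\ve_2-\ve_l[C]$. Hence $o_j(E_l)=\bar o_j-\ve_lo^C_j$ for
$j\ge2$, while $o_0(E_l)=r$ and $o_1(E_l)=0$. Taking coefficients in
Theorem~\ref{thm:NY} gives
\begin{equation}\label{eq:omega}
  \widehat Z[f(E_1)g(E_2)]=\sum_{j\ge0}\q^jZ[\omega_j],\qquad
  \omega_j\in\C[\ve_1,\ve_2,o_2,o_3,\dots].
\end{equation}
Give $o_j$ degree $j$ and $\ve_l$ degree $1$. We may assume that $f$ and
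$g$ are homogeneous. Both moduli spaces have dimension $2rn$, so we may
replace $\omega_j$ by its component of degree $\deg f+\deg g-2rj$. Then
$f*g=\sum\q^j\omega_j$ is a finite sum.

Now set $(\ve_1,\ve_2)=(p,-p')$. By \cite[Theorem~3.4]{NY1} the tangent
space at $(k,Y^1,Y^2)$ is
\[
  \frac{WW^*}{P}-\frac{E_1E_1^*}{P_1}-\frac{E_2E_2^*}{P_2},
\]
and it has no zero weight. We also have
\[
  \frac1P=\frac1{P_1}+\frac1{P_2},\qquad
  \frac{o_2(E_1)}{2pp''}+\frac{o_2(E_2)}{2p''p'}=\frac{(a,a)}{2pp'}+n.
\]
Multiply \eqref{eq:omega} by $\q^{(a,a)/2pp'}\gamma(a)$, use
\eqref{eq:full}, and translate $a$ by $\nu\in Q$. With superscripts
indicating the parameters, we obtain
\begin{equation}\label{eq:blow}
  \sum_{k\in Q}\cZ^{p,p''}_{\nu+pk}[f]\;\cZ^{p'',p'}_{\nu-p'k}[g]
  =\cZ^{p,p'}_\nu[f*g].
\end{equation}
The map $(\nu,k)\mapsto(\mu,\mu')=(\nu+pk,\nu-p'k)$ is a bijection from
$Q^2$ onto the set of pairs with $\mu\equiv\mu'\bmod p''Q$. It satisfies
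\[
  \mu\equiv\nu\bmod pQ,\qquad \mu'\equiv\nu\bmod p'Q,\qquad
  \frac{\mu}{pp''}+\frac{\mu'}{p''p'}=\frac{\nu}{pp'}.
\]
So summing \eqref{eq:blow} over $\nu$ as in \eqref{eq:T} gives the
$(i,j)$ entry of the asserted identity.
\end{proof}

\section{Self-dual case}\label{sec:selfdual}

In this section $(\ve_1,\ve_2)=(1,-1)$ and $t=t_1=t_2^{-1}$. For
$d\in\Z$ put
\[
  \tau_d[f]=\sum_{k\in\Z^r,\ \sum k_\alpha=d}e^{(\eta,k)}\cZ_k[f],
  \qquad \tau_d=\tau_d[1].
\]
Thus $\tau_0[f]=\T^{1,1}[f]$. Define
\[
  v_d=\partial\log\frac{\tau_{d+1}}{\tau_d},\qquad
  w_d=-\frac{\tau_{d+1}\tau_{d-1}}{\tau_d^2}.
\]
Let $A\subset F$ be the $\C$-algebra generated by all $v_d,w_d$, and let
$K$ be its quotient field.

\begin{Proposition}\label{prop:Toda}
\textup{(1)} The equations \eqref{eq:Toda} hold. Moreover
$w_d=\partial^2\log\tau_d$, $v_0+\dots+v_{r-1}=r/2$ and
$w_1\cdots w_r=(-1)^r\q$.

\textup{(2)} $\tau_0[f]/\tau_0\in A$ for every $f\in\cO$.
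\end{Proposition}

In particular $A$ is finitely generated, contains $\q$, and is stable
under $\partial$. The relation of the self-dual theory to the Toda
hierarchy and to Hankel determinants is well known \cite{NO,MN,MM}. We
include a proof because we need the precise statement (2).

\begin{proof}
Adding $(1,\dots,1)$ to $k$ multiplies $E$ by $t$. By \eqref{eq:full},
\begin{equation}\label{eq:period}
  \tau_{d+r}[f]=\q^{d+r/2}\,\tau_d[f^+],
\end{equation}
where $f\mapsto f^+$ is the automorphism
$O_{\phi(x)}\mapsto O_{\phi(x+1)}$. This gives the second line of
\eqref{eq:Toda} and the last two formulas in (1).

Introduce formal variables $s_j$ and put
$\tau_d(s)=\tau_d[\exp\sum s_jo_j]$. Let $\delta_\phi$ be the linear
combination of the $\partial/\partial s_j$ which inserts $O_\phi$. Write
$\nabla\phi(x)=\phi(x)-\phi(x-1)$.

Fix a large integer $L$. Let $\tau^L_d(s)$ be the part of $\tau_d(s)$ in
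which each $Y_\alpha$ has at most $k_\alpha+L$ columns. If
$\lambda_{\alpha,i}$ are the lengths of the columns, the elements
\[
  a_\alpha+k_\alpha+\lambda_{\alpha,i}-i+1\qquad(1\le i\le k_\alpha+L)
\]
form a subset $S$ of $\Lambda=\{a_\alpha+j\mid 1\le\alpha\le r,\
j\in\Z,\ j>-L\}$ of size $n=rL+d$. Every such subset arises exactly
once. Writing $S$ also for $\sum_{\ell\in S}e^\ell$, we have
$E=(1-t^{-1})S+t^{-L}W$. Therefore
\begin{gather*}
  O_\phi(E)=\sum_{\ell\in S}\nabla\phi(\ell)
  +\sum_\alpha\phi(a_\alpha-L),\\
  \frac{EE^*-r}{P}=SS^*+\sum_{\ell\in S}\chi_\ell+\frac{WW^*-r}{P},
  \qquad
  \chi_\ell=\frac{e^\ell t^LW^*}{1-t}+\frac{e^{-\ell}t^{-L}W}{1-t^{-1}}.
\end{gather*}
The part of $\chi_\ell$ independent of $a$ is a Laurent polynomial in
$t$, so $\eu(\chi_\ell)$ is defined. Give $\ell=a_\alpha+j\in\Lambda$
the mass
\[
  \mu(\ell)=\eu(\chi_\ell)\,e^{\eta_\alpha}\,\q^{\ell-1/2}
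  \exp\sum_is_i\bigl(\ell^i-(\ell-1)^i\bigr).
\]
Then $\tau^L_d(s)=(-1)^{n(n-1)/2}C_LD_n$, where $C_L$ is a monomial in
$\q$ independent of $d$, and
\[
  D_n=\sum_{\{\ell_1,\dots,\ell_n\}\subset\Lambda}\
  \prod_{i<j}(\ell_i-\ell_j)^2\prod_i\mu(\ell_i)
  =\det\Bigl(\sum_{\ell\in\Lambda}\ell^{i+j}\mu(\ell)\Bigr)_{0\le i,j<n}.
\]
Each $D_n$ is nonzero at $s=0$, since the terms with $Y=\emptyset$
cannot cancel.

Hence $\mu$ has monic orthogonal polynomials $\pi_n$, with squared norms
$h_n=D_{n+1}/D_n$ and recursion
$x\pi_n=\pi_{n+1}+b_n\pi_n+(h_n/h_{n-1})\pi_{n-1}$. If a derivation
$\delta$ multiplies $\mu$ by a polynomial $\psi$, then by orthogonality
$\delta\log h_n$ is the coefficient of $\pi_n$ in $\psi\pi_n$. For
$\partial$ we have $\psi=x-1/2$, so $b_n=\partial\log h_n+1/2$. For
$\delta_\phi$ we have $\psi=\nabla\phi$. The Desnanot--Jacobi identity
gives $\partial^2\log D_n=h_n/h_{n-1}$. In terms of tau functions these
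identities read
\begin{equation}\label{eq:flows}
  \partial^2\log\tau_d=w_d,\qquad
  \delta_\phi\log\frac{\tau_{d+1}}{\tau_d}
  =\bigl((\nabla\phi)(J)\bigr)_{dd},
\end{equation}
where $J$ is the tridiagonal matrix with $J_{d,d+1}=1$,
$J_{dd}=v_d+1/2$, $J_{d,d-1}=w_d$. We have proved them for
$\tau^L_d(s)$. After clearing denominators, they are polynomial
identities independent of $L$, and each coefficient involves finitely
many pairs $(k,Y)$. So they hold for $\tau_d(s)$. This completes the
proof of (1).

By \eqref{eq:flows}, the algebra generated by the $v_d(s)$ and $w_d(s)$
is stable under $\partial$, and then under every $\delta_\phi$. It
contains $\delta_\phi\log(\tau_r/\tau_0)$. For $m\ge1$ define a linear
map $\kappa\colon\C[x_1,\dots,x_m]\to F$ by
\[
  \kappa\bigl(\phi_1(x_1)\cdots\phi_m(x_m)\bigr)
  =\delta_{\phi_1}\cdots\delta_{\phi_m}\log\tau_0(s)\big|_{s=0}.
\]
The preceding remarks and \eqref{eq:period} show that
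\[
  \kappa\bigl(\Phi(x_1+1,\dots,x_m+1)-\Phi(x_1,\dots,x_m)\bigr)\in A
\]
for every polynomial $\Phi$. Every polynomial is a difference of this
form, as one sees in the coordinates $x_1,x_2-x_1,\dots,x_m-x_1$. So
$\kappa$ takes values in $A$. Finally, $\tau_0[f]/\tau_0$ is a
polynomial in values of $\kappa$.
\end{proof}

The case $m=1$, $\Phi=x^3$ gives
\begin{equation}\label{eq:H}
  \partial\log\tau_0=\sum_{d=0}^{r-1}\Bigl(\frac{v_d^2}2+w_d\Bigr)
  -\frac r8.
\end{equation}

\section{Behavior on rational lines}\label{sec:rational}

Two reduced fractions $\xi=c/p<\xi'=c'/p'$ in $[0,1]$ are {\it Farey
neighbors\/} if $c'p-cp'=1$. Their mediant $\xi''=(c+c')/(p+p')$ is a
neighbor of both. Starting from $0/1<1/1$ and inserting mediants, one
obtains each rational number in $(0,1)$ exactly once. One also obtains
each ordered pair $(p,p')$ of coprime positive integers exactly once, as
the denominators of a pair of neighbors.

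\begin{Theorem}\label{thm:main}
There are matrices $\Psi_\xi\in\operatorname{GL}_{p^{r-1}}(F)$, one for
each reduced fraction $\xi=c/p\in[0,1]$, with the following properties.

\textup{(1)} $\Psi_\xi^{-1}\partial\Psi_\xi$ has entries in $K$.

\textup{(2)} If $\xi<\xi'$ are Farey neighbors with denominators $p,p'$,
then $\Psi_\xi^{-1}\,\T^{p,p'}[f]\,\Psi_{\xi'}$ has entries in $K$ for
every $f\in\cO$.
\end{Theorem}

\begin{proof}
Put $\Psi_0=\tau_0$ and $\Psi_1=1$. The assertions for this pair follow
from Proposition~\ref{prop:Toda}(2). Suppose that they hold for a pair
of neighbors $\xi<\xi'$. We construct $\Psi_{\xi''}$ for the mediant.
Let $p''=p+p'$ and $M=(p'')^{r-1}$. Consider the following two vector
spaces over $K$, whose elements are vectors of length $M$ with entries
in $F$:
\begin{align*}
  U&=\text{the $K$-span of the columns of all }
     \T^{p'',p'}[g]\,\Psi_{\xi'},\\
  U'&=\text{the $K$-span of the rows of all }
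     \Psi_\xi^{-1}\,\T^{p,p''}[f].
\end{align*}
By Lemma~\ref{lem:span} and \eqref{eq:derT}, each of them spans $F^M$
over $F$. By Proposition~\ref{prop:matrix},
\[
  \bigl(\Psi_\xi^{-1}\T^{p,p''}[f]\bigr)
  \bigl(\T^{p'',p'}[g]\Psi_{\xi'}\bigr)
  =\Psi_\xi^{-1}\,\T^{p,p'}[f*g]\,\Psi_{\xi'}.
\]
The right hand side has entries in $K$, by the induction hypothesis and
because $\q\in K$. Hence
\begin{equation}\label{eq:pairing}
  u'u\in K\qquad\text{for all }u'\in U',\ u\in U.
\end{equation}

Choose $u'_1,\dots,u'_M\in U'$ linearly independent over $F$. The
$F$-linear isomorphism $u\mapsto(u'_1u,\dots,u'_Mu)$ maps $U$ into
$K^M$, so $\dim_KU\le M$. Since $U$ spans $F^M$, a $K$-basis of $U$ is
an $F$-basis of $F^M$. Let $\Psi_{\xi''}$ be the matrix whose columns
are such a basis.

Property (2) for $\xi''<\xi'$ holds by the definition of $U$. For
$\xi<\xi''$ it follows from \eqref{eq:pairing}. Finally, $U$ is stable
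under $\partial$, by \eqref{eq:derT} and property (1) for $\xi'$. This
is property (1) for $\xi''$.
\end{proof}

\begin{Corollary}\label{cor:ODE}
Let $(\ve_1,\ve_2)=(p,-p')$ and $N=(pp')^{r-1}$.

\textup{(1)} There is a monic operator in $K[\partial]$ of order $N$
whose kernel in $F$ has the entries of $\T^{p,p'}$ as an $\MM$-basis. In
particular it annihilates $Z^D$.

\textup{(2)} No nonzero operator in $K[\partial]$ of lower order
annihilates $Z^D$.

\textup{(3)} Some monic operator in $A[\partial]$, possibly of higher
order, annihilates $\T^{p,p'}$.
\end{Corollary}

\begin{proof}
Write $\T=\T^{p,p'}$.

(1) By Theorem~\ref{thm:main}(2), all $\partial^l\T$ lie in a $K$-vector
space of dimension $N$. By Lemma~\ref{lem:span} the first $N$ of them
form a basis of it. Express $\partial^N\T$ in this basis.

(2) Consider the automorphisms of $\cR$ given by
$\eta\mapsto\eta+2\pi\sqrt{-1}\,\omega$, for $\omega$ in the dual
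lattice $Q^*$, and by $a\mapsto a+\mu$, for $\mu\in Q$. They commute
with $\partial$. They multiply $\tau_d$ by
$e^{2\pi\sqrt{-1}\,d\omega_1}$ and by $e^{-(\eta,\mu)}$ respectively,
so they fix $K$ pointwise. Hence they preserve the kernel of any element
of $K[\partial]$. The average of $Z^D$ over $\omega\in Q^*/p'Q^*$ is
$\T_{00}$, and translation by $\mu$ takes $\T_{00}$ to
$e^{-(\eta,\mu)/pp'}\T_{\mu\mu}$. Every entry of $\T$ has the form
$\T_{\mu\mu}$. So an operator which annihilates $Z^D$ has $N$ solutions
linearly independent over the constants.

(3) Let $\mathsf M^{p,p'}$ be the $A$-module generated by all
$\T^{p,p'}[f]$. We claim that it is finitely generated. We have
$\mathsf M^{1,1}=A\tau_0$. Choose $g_1,\dots,g_m$ such that the matrices
$\T^{p'',p'}[g_l]$ span all matrices of their size over $F$. Right
multiplication by them embeds $\mathsf M^{p,p''}$ in
$(\mathsf M^{p,p'})^m$. The module $\mathsf M^{p'',p'}$ is treated in
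the same way. Since $A$ is noetherian, the claim follows by induction.
Therefore the chain of submodules $\sum_{l\le n}A\,\partial^l\T$
stabilizes.
\end{proof}

This proves parts (1) and (2) of the theorem in the introduction. The
derivatives of $Z^D$ lie in a finitely generated field over $\C$, so
$Z^D$ also satisfies an algebraic differential equation with
coefficients in $\C$.

\section{Rank $2$ case}\label{sec:rank2}

The pairing \eqref{eq:pairing} can be used to compute the equations. Let
$r=2$. We write $\tau,v,w$ for $\tau_0,v_0,w_0$, and in this section a
prime denotes $\partial$. Proposition~\ref{prop:Toda} and \eqref{eq:H}
give
\begin{equation}\label{eq:PIII}
  w'=2vw,\qquad v'=\frac{\q}{w}-w,\qquad
  H:=\frac{\tau'}{\tau}=\Bigl(v-\frac12\Bigr)^2+w+\frac{\q}{w},
\end{equation}
and $H'=w$. This is the Painlev\'e~III$(D_8)$ equation. The pair
$(p,p')=(1,2)$ is the subject of \cite{BS2}. The next pair is $(1,3)$,
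where $c=-7$.

\begin{Proposition}
The three entries of $y=\T^{1,3}$ form a basis of solutions of
\begin{equation}\label{eq:13}
  27\tau y'''-(27\tau'+18\tau)y''+(9\tau''+3\tau)y'
  -(\tau'''-2\tau''+\tau')y=0.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\partial_1,\partial_2$ act on the two factors of
$\T^{p,p''}\T^{p'',p'}$. By \cite[Lemma~6.8]{NY1}, the operator
$D=p\partial_1-p'\partial_2$ inserts the class $\mu(C)=-o_2^C/2$. The
powers $D^0,\dots,D^4$ take the product to
\[
  \T^{p,p'},\quad 0,\quad 0,\quad 0,\quad -2\q\,\T^{p,p'}.
\]
The first four values are \cite[(6.13), (6.14)]{NY1}. The last one is in
\cite{BFL}. It also follows from Theorem~\ref{thm:NY}: by degree,
$\widehat Z[\mu(C)^4]$ is a constant multiple of $\q Z[1]$, and as
$a\to\infty$ only the fixed points with $k=\pm(1,-1)$ contribute to the
coefficient of $\q$, each giving $-1$. For $p=p'=1$ the power $D^5$
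gives $0$, by \cite[Corollary~7.2]{NY1}.

Put $B=\T^{3,2}$ and $G=\T^{2,1}$, so that $yB=\T^{1,2}$ and $yBG=\tau$.
Apply the above rules to both products, using
$\partial_1=(p'\partial+D)/p''$ and $\partial_2=(p\partial-D)/p''$. We
obtain the following table of products of rows and columns:
\[
\begin{array}{c|ccc}
   & BG & 2BG' & 12B'G'\\ \hline
  y & \tau & \tau' & \tau''\\
  3y' & \tau' & \tau'' & \tau'''\\
  9y'' & \tau'' & \tau''' & \tau^{(4)}+2\q\tau\\
  27y''' & \tau''' & \tau^{(4)}+2\q\tau
     & \tau^{(5)}+6\q\tau+10\q\tau'
\end{array}
\]
By \eqref{eq:PIII}, the determinant of the first three rows is
$4\q w\tau^3\ne0$. So the three column vectors form a basis of $F^3$.
Their products with the left hand side of \eqref{eq:13} are $0$, $\Pi$
and $\Pi'$, where
\begin{align*}
  \Pi&=\tau\tau^{(4)}-4\tau'\tau'''+3(\tau'')^2
   -2(\tau\tau'''-\tau'\tau'')+\tau\tau''-(\tau')^2+2\q\tau^2\\
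  &=\tau^2\,(w''+6w^2-2w'-4Hw+w+2\q).
\end{align*}
This vanishes by \eqref{eq:PIII}. The entries of $y$ are independent by
Lemma~\ref{lem:span}.
\end{proof}

\section{Behavior on irrational lines}\label{sec:irrational}

\begin{Theorem}
If $\ve_1/\ve_2$ is irrational, then $Z^D,\partial Z^D,
\partial^2Z^D,\dots$ are algebraically independent over $\MM(\q)$.
\end{Theorem}

We follow the classical principle, going back to Ostrowski \cite{Os},
that a differentially algebraic series depends on finitely many
independent quantities. The obstruction is already present in the
perturbative factor. Let $k=(1,-1,0,\dots,0)$.

\begin{Lemma}
The functions $\rho_j=\gamma(a+(j+1)\ve_1k)/\gamma(a+j\ve_1k)$,
$j\in\Z$, are algebraically independent over $\C(a)$.
\end{Lemma}

\begin{proof}
Let $\sigma$ be the translation $a\mapsto a+\ve_2k$. We have
$\sigma\rho_j/\rho_j=h(a+j\ve_1k)$, where $h$ is the polynomial
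\[
  h=\eu\Bigl(\sum_{\alpha\ne\beta}e^{a_\alpha-a_\beta}\,
  \frac{(t_1^{k_\alpha-k_\beta}-1)(t_2^{k_\alpha-k_\beta}-1)}{P}\Bigr).
\]
Put $x=a_1-a_2$. Up to sign, the linear factors of $h$ which depend only
on $x$ are $x+i\ve_1+l\ve_2$ with $(i,l)\in\{1,2\}^2$, and the same with
$(i,l)\in\{0,1\}^2$.

By irrationality, the hyperplanes $x+i\ve_1+l\ve_2=0$, $(i,l)\in\Z^2$,
are distinct. For $u\in\C(a)^\times$ let $n_{il}$ be the order of $u$
along this hyperplane, and put
$\theta(u)=\sum n_{il}z^i\in\Z[z^{\pm1}]$. Then $\theta(\sigma u/u)=0$,
whereas
\[
  \theta(\sigma\rho_j/\rho_j)=2z^{2j}(1+z)^2.
\]
So distinct monomials $m$ in the $\rho_j$ have distinct values of
$\theta(\sigma m/m)$.

Suppose that $\sum u_im_i=0$ is a shortest relation among distinct
monomials, with $u_i\in\C(a)^\times$. It has at least two terms.
Applying $\sigma$ gives a proportional relation, so
$\sigma(u_im_i)/u_im_i$ is independent of $i$. Applying $\theta$ gives a
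contradiction.
\end{proof}

\begin{proof}[Proof of the theorem]
Suppose that $G(Z^D,\dots,\partial^nZ^D)=0$ for a nonzero
$G\in\MM[\q][y_0,\dots,y_n]$. Take $n$ minimal, and then the degree in
$y_n$ minimal. Then $\partial G/\partial y_n$ does not vanish at $Z^D$.
So the linearization of $G$ at $Z^D$ is a linear equation of order $n$,
and its solutions in $F$ form a space of dimension at most $n$ over
$\MM$.

Let $\MM_0\subset\MM$ be the field generated over $\C$ by the
coefficients of $G$, the $a_\alpha$, and the $e^{(\eta,l)/\ve_2}$ with
$l\in Q$. It is finitely generated. The functions
$e^{-(\eta,l)/\ve_2}\gamma(a+\ve_1l)$ occur as coefficients of $Z^D$. By
the lemma, $Z^D$ therefore has coefficients $c_0,\dots,c_n$ which are
algebraically independent over $\MM_0$. Choose derivations $d_i$ of
$\MM$ over $\MM_0$ with $d_ic_j=\delta_{ij}$, and let them act on $\cR$
coefficientwise. They commute with $\partial$, since all exponents lie
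in $\MM_0$. Thus $d_0Z^D,\dots,d_nZ^D$ are $n+1$ linearly independent
solutions of the linearized equation. This is a contradiction.
\end{proof}

\section{General quivers}\label{sec:quiver}

The proof of Theorem~\ref{thm:main} uses only Lemma~\ref{lem:span},
Proposition~\ref{prop:matrix}, and the fact that $K$ is a differential
field containing $\q$ and the normalized self-dual correlation
functions. We now apply it to theories with matter.

Let $I$ be a finite set, with ranks $r_i\ge1$ and variables $\q_i$. Take
the product of the pure $\mathrm{SU}(r_i)$ theories. We keep the
notation $Z$, $\widehat Z$, $\cO$, $Q$ for this product, and write
$E_i,W_i,n_i$ for the characters and the instanton number at $i$. The
rank of $Q$ is $g_0=\sum(r_i-1)$. Add a vertex $\infty$ with
$r_\infty=1$, $E_\infty=W_\infty=1$ and $n_\infty=0$. Let $\Gamma$ be a
finite set of arrows between vertices of $I\cup\{\infty\}$, loops being
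allowed, and give each arrow $h$ a mass $m_h$. This describes
fundamental, bifundamental and adjoint matter. We assume that the theory
is asymptotically free or conformal at each vertex:
\[
  \beta_i=2r_i-\sum_{h\colon i\to j}r_j-\sum_{h\colon j\to i}r_j\ge0
  \qquad(i\in I).
\]

For $h\colon i\to j$ put $E_h=E_jE_i^*$ and $W_h=W_jW_i^*$. On the
blowup, let $E_{h,l}$ be the corresponding character at $p_l$. The
matter bundles on the plane and on the blowup have characters
\[
  N_h=\frac{W_h-E_h}{P},\qquad
  \widehat N_h=\frac{W_h}{P}-\frac{E_{h,1}}{P_1}-\frac{E_{h,2}}{P_2}.
\]
These are sums of the blocks computed in \cite[Theorems~2.11, 3.4]{NY1}.
So they have nonnegative coefficients, and both have rank
$r_in_j+r_jn_i$. Put $Z^\Gamma[f]=Z[f\prod_h\eu(e^{m_h}N_h)]$, and
define $\widehat Z^\Gamma$ in the same way. We multiply the perturbative
factor by $\prod_h\eu(-e^{m_h}W_h/P)$ and define $\T^{p,p'}[f]$ by
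\eqref{eq:T}.

The elements of $\MM$ now depend also on the masses. In the definition
of $\cR$ the exponents are tuples $(\lambda_i)$, and the finiteness
condition refers to $\sum\lambda_i(a)$. Lemma~\ref{lem:const} holds for
the common constants of the derivations
$\partial_i=\q_i\partial/\partial\q_i$, with ties between exponents
broken lexicographically. Let $\Bbbk=\C(m,\q)$ if all $\beta_i>0$, and
otherwise let $\Bbbk$ be the quotient field of $\C[m][[\q]]$. Let
$K^\Gamma$ be the field generated over $\Bbbk$ by the self-dual
correlation functions $\T^{1,1}[f]/\T^{1,1}$, $f\in\cO$. It is stable
under all $\partial_i$.

\begin{Theorem}\label{thm:quiver}
Theorem~\ref{thm:main} holds for $\Gamma$, with $K^\Gamma$, $g_0$ and
each $\partial_i$ in place of $K$, $r-1$ and $\partial$. In particular,
the partial derivatives of $\T^{p,p'}$ span a space of dimension
$(pp')^{g_0}$ over $K^\Gamma$.
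\end{Theorem}

What we need is the blowup formula with matter, with a bound on degrees.
In the next proposition $\ve_1,\ve_2$ are indeterminates. Let
$\cO^{\mathrm{red}}$ be the polynomial ring in the Chern classes
$c_l(E_i)$, $2\le l\le r_i$. Evaluation at $Y=\emptyset$ embeds it in
$\C[a]$.

\begin{Proposition}\label{prop:quiver}
Let $\Phi$ be a homogeneous polynomial in $\ve_1,\ve_2$ and the classes
$\bar o_k,o^C_k$ of all vertices. Then
\[
  \widehat Z^\Gamma[\Phi]=\sum_{j\in\Z_{\ge0}^I}\q^jZ^\Gamma[\omega_j],
\]
where $\omega_j\in\cO^{\mathrm{red}}[\ve_1,\ve_2,m]$ is homogeneous of
degree $\deg\Phi-\sum\beta_ij_i$.
\end{Proposition}

\begin{proof}
We first prove the formula with $\omega_j$ in the larger ring
$\mathcal B=\cO[\ve_1,\ve_2][[m^{-1}]][m]$. Write
\[
  \eu(e^mN)=m^{\operatorname{rank}N}c(N),\qquad
  c(N)=\exp\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\ch_k(N)\,m^{-k},
\]
where $\ch_k$ is the part of degree $k$ in $(\ve_1,\ve_2,a)$. The powers
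of $m_h$ rescale the $\q_i$ in the same way on the plane and on the
blowup. The factors $c(W_h/P)$ are also common to both. On the plane,
what remains of the matter factor is $\exp(u(o)/\ve_1\ve_2)$, for some
$u\in\cO[\ve_1,\ve_2][[m^{-1}]]$ vanishing at $m^{-1}=0$.

On the blowup we have
$\sum_lE_{h,l}/P_l=\int_{\bC}\ch(\cE_j)\ch(\cE_i^\vee)\operatorname{td}$.
The map $\alpha\mapsto\ve_1\ve_2\int_{\bC}\alpha$ sends
$\alpha_0+\alpha_1[C]$ to $\alpha_0$. It sends $\operatorname{td}$ to
$\ve_1\ve_2/P$, and it is multiplicative modulo $\ve_1\ve_2$, because
$[C]^2=(\ve_1+\ve_2)[C]-\ve_1\ve_2$. Hence what remains of the matter
factor is $\exp(u(\bar o)/\ve_1\ve_2)$ times a series in $m^{-1}$ whose
coefficients are polynomials in $\ve_1,\ve_2,\bar o,o^C$.

Let $\Phi'$ be any such polynomial. Apply Theorem~\ref{thm:NY} at every
vertex, and differentiate by $\ve_1\ve_2\,\partial/\partial s$ and
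$\partial/\partial s'$. We get a series $\Omega'(s)$ in $s$ and $\q$,
with coefficients in $\cO[\ve_1,\ve_2]$, such that
\[
  \widehat Z\bigl[\Phi'e^{s\cdot\bar o/\ve_1\ve_2}\bigr]
  =Z\bigl[\Omega'(s)\,e^{s\cdot o/\ve_1\ve_2}\bigr].
\]
Equivalently, $\widehat Z[\Phi'G(\bar o)]
=Z[\Omega'(\ve_1\ve_2\,\partial/\partial o)\,G]$ for every polynomial
$G$, where the derivatives act on $G$ only. Apply this to
$G=\exp(u/\ve_1\ve_2)$, order by order in $m^{-1}$. The operators
$\ve_1\ve_2\,\partial/\partial o$ preserve $\mathcal B\cdot G$. This
gives the formula with $\omega_j\in\mathcal B$.

Next we remove the Chern classes $c_l(E_i)$ with $l>r_i$, by Nekrasov's
Dyson--Schwinger identity \cite{N2}. Fix a vertex and omit it from the
notation. Let $\mathsf Y(x)=\eu(e^xE^*)=\sum_l(-1)^lc_l(E)x^{r-l}$ and
$f^x(E)=f(E-Pe^x)$. Then, at each order in $\q$,
\[
  Z\bigl[f\,\mathsf Y(x-\ve_1-\ve_2)+(-1)^r\q\,f^x/\mathsf Y(x)\bigr]
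\]
is a polynomial in $x$. Indeed, the poles of both terms are simple, and
correspond to pairs $Y\subset Y'$ which differ by one box, of weight
$x_0$ say. By \eqref{eq:tangent},
\[
  T_{Y'}-T_Y=e^{x_0}E_Y^*+t_1t_2e^{-x_0}E_{Y'},
\]
and this shows that the residue at $x_0$ of the first term for $Y'$
cancels that of the second term for $Y$. Now replace $f$ by
$f\exp(u/\ve_1\ve_2)$, and expand in powers of $x-\ve_1-\ve_2$ at
infinity. Since each $o_k(Pe^x)$ is divisible by $\ve_1\ve_2$, we find
for $f\in\mathcal B$ and $l>r_i$ that
$Z^\Gamma[f\,c_l(E_i)]=\q_iZ^\Gamma[f']$ for some $f'\in\mathcal B$.
Iterating, we may assume that
$\omega_j\in\cO^{\mathrm{red}}[\ve_1,\ve_2][[m^{-1}]][m]$.

Finally, the value of $\omega_j$ at $Y=\emptyset$ is the coefficient of
$\q^j$ in
$\widehat Z^\Gamma[\Phi]-\sum_{j'<j}\q^{j'}Z^\Gamma[\omega_{j'}]$. By
induction on $j$, this coefficient is polynomial in $m$ and homogeneous
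of degree $\deg\Phi-\sum\beta_ij_i$. The same is therefore true of
$\omega_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
Since all $\beta_i\ge0$, the $\omega_j$ in
Proposition~\ref{prop:quiver} have bounded degree. If all $\beta_i>0$,
only finitely many are nonzero. So after we specialize $\ve_1,\ve_2$,
the sum $\sum\q^j\omega_j$ is a finite $\Bbbk$-linear combination of
insertions. By the formula for $\widehat N_h$, the perturbative matter
factors combine exactly as the gauge factors did in \S\ref{sec:blowup}.
Hence Proposition~\ref{prop:matrix} holds with
$f*g\in\cO\otimes_\C\Bbbk$.

The entries of $\T^{p,p'}$ are linearly independent over $\MM$, as
before. The $F$-linear forms which vanish on all partial derivatives of
$\T^{p,p'}$ make up a space stable under the $\partial_i$. If it were
nonzero, an element of minimal support with one coefficient equal to $1$
would be constant, and would give an $\MM$-linear relation among the
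entries. So the partial derivatives span all matrices over $F$. The
proof of Theorem~\ref{thm:main} now applies without change, starting
from $\Psi_0=\T^{1,1}$ and $\Psi_1=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFL} M.~Bershtein, B.~Feigin and A.~Litvinov, {\it Coupling of
two conformal field theories and Nakajima--Yoshioka blow-up equations},
Lett. Math. Phys. {\bf 106} (2016).

\bibitem{BGM} M.~Bershtein, P.~Gavrylenko and A.~Marshakov, {\it Cluster
Toda chains and Nekrasov functions}, arXiv:1804.10145.

\bibitem{BGS} M.~Bershtein, A.~Grigorev and A.~Shchechkin, {\it $(1,k)$
CFT and RH problem with the $c=-2$ case}, arXiv:2607.18120.

\bibitem{BS1} M.~Bershtein and A.~Shchechkin, {\it Bilinear equations on
Painlev\'e $\tau$ functions from CFT}, Comm. Math. Phys. {\bf 339}
(2015).

\bibitem{BS2} M.~Bershtein and A.~Shchechkin, {\it Painlev\'e equations
from Nakajima--Yoshioka blowup relations}, Lett. Math. Phys. {\bf 109}
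(2019), arXiv:1811.04050.

\bibitem{GIL} O.~Gamayun, N.~Iorgov and O.~Lisovyy, {\it Conformal field
theory of Painlev\'e VI}, JHEP {\bf 10} (2012), 038.

\bibitem{GGH} P.~Gavrylenko, A.~Grassi and Q.~Hao, {\it Connecting
topological strings and spectral theory via non-autonomous Toda
equations}, arXiv:2304.11027.

\bibitem{GL} P.~Gavrylenko and O.~Lisovyy, {\it Fredholm determinant and
Nekrasov sum representations of isomonodromic tau functions}, Comm.
Math. Phys. {\bf 363} (2018).

\bibitem{ILT} N.~Iorgov, O.~Lisovyy and J.~Teschner, {\it Isomonodromic
tau-functions from Liouville conformal blocks}, Comm. Math. Phys.
{\bf 336} (2015).

\bibitem{MN} A.~Marshakov and N.~Nekrasov, {\it Extended Seiberg--Witten
theory and integrable hierarchy}, JHEP {\bf 01} (2007), 104.

\bibitem{MM} A.~Mironov and A.~Morozov, {\it On determinant
representation and integrability of Nekrasov functions},
arXiv:1707.02443.

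\bibitem{Mu} S.~Mukai, {\it Semi-homogeneous vector bundles on an
abelian variety}, J. Math. Kyoto Univ. {\bf 18} (1978).

\bibitem{NY1} H.~Nakajima and K.~Yoshioka, {\it Instanton counting on
blowup. I. $4$-dimensional pure gauge theory}, Invent. Math. {\bf 162}
(2005).

\bibitem{NY3} H.~Nakajima and K.~Yoshioka, {\it Perverse coherent
sheaves on blow-up. III. Blow-up formula from wall-crossing}, Kyoto J.
Math. {\bf 51} (2011), arXiv:0911.1773.

\bibitem{N1} N.~Nekrasov, {\it Seiberg--Witten prepotential from
instanton counting}, Adv. Theor. Math. Phys. {\bf 7} (2003).

\bibitem{N2} N.~Nekrasov, {\it BPS/CFT correspondence: non-perturbative
Dyson--Schwinger equations and $qq$-characters}, JHEP {\bf 03} (2016),
181.

\bibitem{NO} N.~Nekrasov and A.~Okounkov, {\it Seiberg--Witten theory
and random partitions}, in: The unity of mathematics, Progr. Math.
{\bf 244}, Birkh\"auser, 2006.

\bibitem{Os} A.~Ostrowski, {\it \"Uber Dirichletsche Reihen und
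algebraische Differentialgleichungen}, Math. Z. {\bf 8} (1920).

\end{thebibliography}
\end{document}
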